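\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.25cm,vmargin=2.75cm]{geometry}
\usepackage{hyperref}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\bu}{\mathbf u}
\newcommand{\Div}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Theory of Solutions for Inextensible Cantilevered Plates,\\ With and Without Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We analyze the large deflections of inextensible cantilevers, whose equations combine quasilinear stiffness with nonlinear, nonlocal inertia. The existing theory for the full model covers only the beam, requires Kelvin--Voigt damping, and is global only for small data. We remove the damping and pass to the two-dimensional rectangular plate, clamped on one edge, free on three, and inextensible along its span and chord. Without any damping, the beam and the plate are locally well-posed for large data. Any amount of frictional damping makes small solutions global. With Kelvin--Voigt damping, the plate is globally well-posed for data of arbitrary size, and every unforced solution decays exponentially. The damped solutions converge to the undamped one as the damping vanishes. The proofs treat nonlinear inertia as a positive mass operator. For the plate, bounding this operator costs half a derivative beyond the energy, and we show that the corners leave room for it.
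\\[.15cm]
\noindent{\bf Key terms}: inextensible cantilever, plate, nonlinear inertia, quasilinear, corners, well-posedness
\\[.15cm]
\noindent{\bf MSC 2020}: 74K20, 74B20, 35L77, 74H20, 74H40
\end{abstract}

\section{Introduction}
\subsection{Motivation and Overview}
A thin cantilevered plate in an axial flow flutters at low speed, and the resulting oscillations can be comparable in size to the plate itself. Piezoelectric energy harvesters are designed to operate in this regime \cite{harvest}. Because three edges are free, the mid-surface hardly stretches, and the dominant nonlinear effects come from {\em inextensibility}. Beam and plate models built on this constraint have been developed and compared with experiment in \cite{DM,TZD,TGD}.

The mathematical theory was begun by Deliyianni and Webster \cite{DW}, who treated the beam. Among the questions they left open, two concern the scope of the whole theory. Is nonlinear inertia compatible with well-posedness when there is no strong damping? And can the two-dimensional plate be solved at all? We answer both in the affirmative.

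\subsection{Large Deflections of Cantilevered Plates}
Let $\Omega=(0,L_x)\times(0,L_y)$ be clamped on $\Gamma_0=\{x=0\}$ and free on the other edges. Let $w$ be the transverse displacement and $\bu=(u,v)$ the in-plane displacement. For a stiffness $D>0$ and a Poisson ratio $\nu\in(-1,1)$, put
\[
\mathbb CF=D[(1-\nu)F+\nu(\operatorname{tr}F)I],\qquad Q(F,F')=\mathbb CF:F',\qquad Q(F)=Q(F,F).
\]
The {\bf equations of motion} are
\begin{gather}
\begin{aligned}
w_{tt}&+k_0w_t+k_2D\Delta^2w_t+\Div\Div\big[(1+|\nabla w|^2)\,\mathbb C\nabla^2w\big]-\Div\big[Q(\nabla^2w)\nabla w\big]\\
&+\partial_x\Big[w_x\int_x^{L_x}u_{tt}\Big]+\partial_y\Big[w_y\int_y^{L_y}v_{tt}\Big]=p,
\end{aligned}\label{pde}\\
u=-\frac12\int_0^xw_x^2,\qquad v=-\frac12\,\Pi\int_0^yw_y^2,\qquad (w,w_t)|_{t=0}=(w_0,w_1).\label{constraint}
\end{gather}
Here $\Pi$ subtracts the mean in $y$, $p$ is a given pressure, and $k_0,k_2\ge0$ are damping coefficients. This is the plate with two inextensibility constraints of \cite{TZD,DMWD}. Dropping $y$ and $v$ gives the beam of \cite{DM,DW}.

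For that beam, \cite{DW} proves three results. With nonlinear inertia deleted, the undamped problem is locally well-posed for data at the level $H^4\times H^2$. With inertia retained, local well-posedness holds if $k_2>0$, for data at the level $H^8\times H^8$. These damped solutions are global when the data are small. Frictional damping is regarded there as insufficient to control the inertia. The later flow-coupled analysis \cite{DLW} omits nonlinear inertia. The plate equations are derived in \cite{DMWD}, and we know of no existence theorem for them. For the geometrically exact elastica, the closest results are global existence in the plane with rotational inertia \cite{CM}, and local well-posedness for a closed loop without it \cite{BT}.

\subsection{The Analysis at Hand}
Section \ref{model} recalls the model, and Section \ref{setup} fixes the spaces and the notions of solution. Section \ref{corner} supplies the elliptic theory on the rectangle. Each of the next four sections states a main result, outlines its proof, and then gives the details.

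Section \ref{beam} treats the {\em undamped beam with nonlinear inertia}. Theorem \ref{th:beam} gives local well-posedness in the class used in \cite{DW} for the model without inertia.

Section \ref{plate} treats the {\em undamped plate}. Theorem \ref{th:plate} gives local well-posedness for compatible data of any size.

Section \ref{small} shows that {\em frictional damping alone} yields global, exponentially decaying solutions for small data (Theorem \ref{th:small}).

Section \ref{large} proves {\em global well-posedness of the plate for arbitrarily large data} when $k_2>0$, with exponential decay and the limit $k_2\to0$ (Theorem \ref{th:large}).

\subsection{Novel Contributions and Technical Challenges}
The {\bf technical challenges} are these.
\begin{itemize}\setlength\itemsep{.1em}
\item The inertial terms contain $\nabla w_{tt}$, and so appear to lose a derivative.
\item In two dimensions the energy does not bound the slope $\nabla w$. The stiffness is critical for the energy scaling.
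\item Each in-plane displacement is integrated in one direction and gains nothing in the other.
\item The corners limit spatial regularity however smooth the data are, so one cannot work in high Sobolev spaces.
\end{itemize}
The {\bf main points of the analysis} are as follows.
\begin{itemize}\setlength\itemsep{.1em}
\item The acceleration enters through a symmetric mass operator $M(w)\ge I$. It is bounded on $L^2$ once $\nabla^2w$ is uniformly square integrable along coordinate lines. For the beam, this is just finite energy.
\item A single weighted space supplies these line traces, accommodates the corner singularities, and carries the elliptic theory of the stiffness linearized at large $w$.
\item The momentum $M(w)w_t$ is controlled by the energy in precisely the norm needed for that elliptic theory. When $k_2>0$, only a logarithmically superlinear term remains.
\end{itemize}
Several tools are borrowed. Differentiating only in time and recovering spatial regularity elliptically goes back to \cite{DH,Koch}. The translation argument in Section \ref{corner} is in the spirit of Savar\'e \cite{Sav}. Corner exponents of the linear plate are classical \cite{Kon,BR}; we prove the bound we need directly. The change of unknown in Section \ref{large} adapts that of Andrews and Pego \cite{And,Pego} (see also \cite{Ryb}), and is combined with the logarithmic argument of \cite{BG,BW}. Uniqueness uses a relative energy, as in \cite{Daf}.

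\section{PDE Model Derivation}\label{model}
\subsection{Inextensibility and Nonlinear Elasticity}
We summarize from \cite{DMWD}. To quadratic order, vanishing strain along the span and the chord means
\[
u_x=-\tfrac12w_x^2,\qquad v_y=-\tfrac12w_y^2.
\]
To quartic order, the bending energy is
\begin{equation}\label{P}
P(w)=\frac12\int_\Omega(1+|\nabla w|^2)\,Q(\nabla^2w).
\end{equation}
The kinetic energy is $\frac12\int_\Omega(w_t^2+|\bu_t|^2)$.
\begin{remark}
The shear relation $u_y+v_x=-w_xw_y$ is used in deriving \eqref{P}, but this model does not impose it on the motion. Imposing it forces $\det\nabla^2w=0$, which is a different problem.
\end{remark}

\subsection{Hamilton's Principle and Damping}
Multipliers $\lambda_1,\lambda_2$ for the two constraints satisfy $u_{tt}+\partial_x\lambda_1=0$ and $v_{tt}+\partial_y\lambda_2=0$, with $\lambda_1=0$ at $x=L_x$ and $\lambda_2=0$ at $y=0,L_y$. Hence the mean of $v$ in $y$ has no acceleration and decouples, and we set it to zero. Eliminating the multipliers gives \eqref{pde}--\eqref{constraint}. The term $k_0w_t$ is frictional damping, and the $k_2$ term is Kelvin--Voigt damping. The conditions on the free edges and at the free corners are the natural ones for the variational equation \eqref{weak} below.

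\section{Functional Setup and Key Notions}\label{setup}
\subsection{Spaces and Operators}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $H=L^2(\Omega)$, also for vector-valued functions. We abbreviate $L^q(0,T;V)$ to $L^qV$, and similarly for other spaces. Constants in $\lesssim$ depend only on the fixed parameters. Let
\[
V=\{w\in H^2(\Omega):w=w_x=0\text{ on }\Gamma_0\},\qquad a(f,g)=\int_\Omega Q(\nabla^2f,\nabla^2g),\qquad \|f\|_V^2=a(f,f).
\]
Let $\cA:V\to V'$ be the associated isomorphism, and $\mathcal D(\cA)=\cA^{-1}H$.

Let $r$ be the distance to the nearest corner. For a number $\beta\in(0,\frac12)$, fixed in Theorem \ref{th:ell}, define $X$ by the norm $\|F\|_X=\|r^\beta F\|+\|r^\beta\nabla F\|$, and set
\[
Z=\{w\in V:\nabla^2w\in X\},\qquad W=V\cap W^{2,4}(\Omega),\qquad Y=\cA Z.
\]
The norms are $\|w\|_Z=\|\nabla^2w\|_X$ and $\|f\|_Y=\|\cA^{-1}f\|_Z$. Note that $V\cap H^3(\Omega)\subset Z$ and $W\subset C^1(\overline\Omega)$. Around a given corner we use the sets $A_j=\{\rho_j/2<r<\rho_j\}$, $j\ge0$, where $\rho_j=2^{-j}\min(L_x,L_y)/8$.

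\begin{lemma}\label{lem:X}
The embeddings $X\subset L^4$ and $Z\subset W$ are compact, and
\begin{gather}
\|r^{\beta-1}F\|\lesssim\|F\|_X,\qquad \|r^\beta|F|^2\|\lesssim\|F\|\,\|F\|_X,\qquad \|bF\|_X\lesssim\|b\|_{W^{1,4}}\|F\|_X,\label{X1}\\
\int_\ell|F|^2\lesssim\|F\|_{L^4}\|F\|_X\quad\text{for every horizontal or vertical segment }\ell\subset\Omega.\label{X2}
\end{gather}
\end{lemma}
\begin{proof}
The first bound is Hardy's inequality, valid since $\beta>0$. It shows that the numbers
\[
c_j=\rho_j^\beta\|\nabla F\|_{L^2(A_j)}+\rho_j^{\beta-1}\|F\|_{L^2(A_j)}
\]
satisfy $\sum c_j^2\lesssim\|F\|_X^2$. Ladyzhenskaya's inequality, rescaled to $A_j$, gives
\[
\|F\|_{L^4(A_j)}^2\lesssim\rho_j^{-\beta}c_j\|F\|_{L^2(A_j)}\le\rho_j^{1-2\beta}c_j^2.
\]
Away from the corners, $X$ is $H^1$. Summing in $j$ gives the second bound and, since $\beta<\frac12$, the compact embedding. The third bound follows from the product rule and $X\subset L^4$. Finally,
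\[
\int_\ell|F|^2\lesssim\int_\Omega\big(|F|^2+|F||\nabla F|\big)\lesssim\|r^{-\beta}F\|\,\|F\|_X,
\]
and $r^{-\beta}\in L^4$.
\end{proof}

\subsection{Nonlinear Inertia}
We have $\bu=\frac12B(w,w)$, where $B$ is the symmetric bilinear map
\begin{equation}\label{B}
B(f,g)=\Big(-\int_0^xf_xg_x,\ -\Pi\int_0^yf_yg_y\Big)=\Big(-f_xg+\int_0^xf_{xx}g,\ \ \Pi\Big[-f_yg+\int_0^yf_{yy}g\Big]\Big).
\end{equation}
In the integration by parts, the trace at $x=0$ vanishes by clamping. The trace at $y=0$ depends only on $x$ and is annihilated by $\Pi$. The last expression defines $B(f,g)$ when $g$ is merely in $H$.

\begin{lemma}
The following bounds hold:
\begin{gather}
\|B(f,g)\|_{L^\infty}\lesssim\|f\|_V\|g\|_V,\qquad \|B(f,g)\|\lesssim\|f\|_V\|\nabla g\|,\qquad \|B(f,g)\|_{L^1}\lesssim\|f\|_V\|g\|,\label{B1}\\
\|B(f,g)\|\lesssim\|f\|_W^{1/2}\|f\|_Z^{1/2}\|g\|.\label{B2}
\end{gather}
\end{lemma}
\begin{proof}
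Apply Cauchy--Schwarz on each coordinate line. For the first two bounds, use the first form of $B$ and the trace inequality $\int_\ell|\nabla f|^2\lesssim\|f\|_V^2$. For the other two, use the second form, together with \eqref{X2} in the case of \eqref{B2}.
\end{proof}

Write $B_f=B(f,\cdot)$, and let $B_f^*\mathbf U$ be the functional $\phi\mapsto(\mathbf U,B(f,\phi))$. It belongs to $H$ if $f\in Z$ and $\mathbf U\in L^2$. It also belongs to $H$ if $f\in V$ and $\mathbf U\in L^\infty$. For $w\in Z$, the {\em mass operator}
\[
M(w)=I+B_w^*B_w
\]
is bounded and symmetric on $H$, and $M(w)\ge I$.

\subsection{Nonlinear Stiffness}
Let $\cS$ be the symmetric four-linear form with $\cS(w,w,w,w)=2\int|\nabla w|^2Q(\nabla^2w)$. We write $\cS(f,g,h)$ for the functional $\cS(f,g,h,\cdot)$. Then
\[
P'(w)=\cA w+\cS(w,w,w),\qquad P''(w)z=\cA z+3\cS(w,w,z).
\]
The form $\cS$ is a combination of integrals $\int(\nabla f_i\cdot\nabla f_j)Q(\nabla^2f_k,\nabla^2f_l)$. H\"older's inequality, with $W\subset W^{1,\infty}$ and $V\subset W^{1,4}$, therefore gives
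\begin{equation}\label{S}
|\cS(f_1,f_2,f_3,f_4)|\lesssim\|f_1\|_W\|f_2\|_W\|f_3\|_V\|f_4\|_V.
\end{equation}
We also use $\Theta(f,g)=(\partial_if\,\nabla^2g+\partial_ig\,\nabla^2f)_{i=1,2}$, with inner products of such pairs computed using $Q$. If $\theta=\frac12\Theta(w,w)$, then $P(w)=\frac12\|w\|_V^2+\frac12\|\theta\|^2$. Again by H\"older's inequality,
\begin{equation}\label{Theta}
\|\Theta(f,g)\|\lesssim\|f\|_W\|g\|_V,\quad \|\Theta(f,g)\|_{L^4}\lesssim\|f\|_W\|g\|_W,\quad \|\Theta(z,z)\|_{L^{4/3}}\lesssim\|\nabla z\|_{L^4}\|z\|_V.
\end{equation}
We have $\langle P''(w)z,z\rangle=\|z\|_V^2+\|\Theta(w,z)\|^2+(\theta,\Theta(z,z))$, and $V\subset W^{1,4}$ is compact. So for $w$ in a bounded subset of $W$ there is $\lambda>0$ with
\begin{equation}\label{garding}
\langle P''(w)z,z\rangle\ge\|z\|_V^2+(\theta,\Theta(z,z))\ge\tfrac12\|z\|_V^2-\lambda\|z\|^2.
\end{equation}

\begin{remark}[The beam]\label{rem:beam}
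For $\Omega=(0,L)$ we take $Q(F)=DF^2$, keep only the first component of $B$, and {\em set $Z=W=V$}. Then \eqref{B2} is immediate from \eqref{B}. In place of \eqref{Theta} we have $\|\Theta(f,g)\|\lesssim\|f\|_V\|g\|_V$ and $\|\Theta(z,z)\|\lesssim\|z_x\|_{L^\infty}\|z\|_V$. Thus \eqref{S} and \eqref{garding} hold as well.
\end{remark}

\subsection{Definition of Solutions and Energies}
The variational form of \eqref{pde} is
\begin{equation}\label{weak}
(w_{tt},\phi)+(\bu_{tt},B(w,\phi))+k_0(w_t,\phi)+k_2a(w_t,\phi)+\langle P'(w),\phi\rangle=(p,\phi),\qquad\phi\in V.
\end{equation}
Since $\bu_{tt}=B(w,w_{tt})+B(w_t,w_t)$, it is equivalent to
\begin{equation}\label{eq}
M(w)w_{tt}+B_w^*B(w_t,w_t)+k_0w_t+k_2\cA w_t+P'(w)=p.
\end{equation}

\begin{definition}
A {\em strong solution} on $[0,T]$ has $w\in L^\infty Z$, $w_t\in L^\infty V$ and $w_{tt}\in L^2H$, attains the initial data, and satisfies \eqref{weak} for a.e.\ $t$. It is {\em regular} if, in addition, $w_t\in L^\infty Z$, $w_{tt}\in L^\infty V$ and $w_{ttt}\in L^\infty H$.
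\end{definition}

For a strong solution we may take $\phi=w_t$. With $E=\frac12\|w_t\|^2+\frac12\|\bu_t\|^2+P(w)$, this gives
\begin{equation}\label{energy}
E(t)+\int_0^t\big(k_0\|w_t\|^2+k_2\|w_t\|_V^2\big)=E(0)+\int_0^t(p,w_t).
\end{equation}
When $k_2=0$, the time derivative of \eqref{eq} is
\begin{equation}\label{eq1}
M(w)w_{ttt}+k_0w_{tt}+P''(w)w_t=p_t-N[w],\qquad N[w]=3B_w^*B(w_t,w_{tt})+B_{w_t}^*\bu_{tt}.
\end{equation}

\subsection{Linear Theory}
We use the variational theory of linear second-order equations \cite[Ch.~3, \S8]{LM}, \cite[Ch.~XVIII, \S5]{DL} in the following form.

\begin{lemma}\label{lem:lin}
Let $M(t)\in\mathcal L(H)$ and $K(t)\in\mathcal L(V,V')$ be symmetric, uniformly coercive and Lipschitz in $t$. Let $f\in L^1H$ and $g\in W^{1,1}V'$. For data in $V\times H$, the equation $(M\eta_t)_t+K\eta=f+g$ has a unique solution in $L^\infty V\cap W^{1,\infty}H$. It belongs to $CV\cap C^1H$, and
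\begin{equation}\label{linen}
\frac d{dt}\Big[\tfrac12(M\eta_t,\eta_t)+\tfrac12\langle K\eta,\eta\rangle-\langle g,\eta\rangle\Big]=-\tfrac12(M_t\eta_t,\eta_t)+\tfrac12\langle K_t\eta,\eta\rangle+(f,\eta_t)-\langle g_t,\eta\rangle.
\end{equation}
\end{lemma}
The usual proof needs no more than these hypotheses. Galerkin approximations satisfy \eqref{linen}, which gives existence. If the equation is mollified in time, the commutators with $M$ and $K$ tend to zero in $L^2H$ and $H^1V'$ respectively, by Friedrichs' lemma. This gives continuity, \eqref{linen} and uniqueness.

\section{Elliptic Regularity at the Corners}\label{corner}
\subsection{Precise Statement of the Theorem}
\begin{theorem}\label{th:ell}
There is $\beta\in(0,\frac12)$, depending only on $\nu$, for which the following hold.
\begin{itemize}
\item[(a)] If $z\in V$ and $a(z,\phi)=\int_\Omega[Q(F,\nabla^2\phi)+G\cdot\nabla\phi]$ for all $\phi\in V$, then $\|z\|_Z\lesssim\|F\|_X+\|r^\beta G\|$.
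\item[(b)] Let $\|w\|_Z\le R$, and let $\lambda$ be as in \eqref{garding}. Then $P''(w)+\lambda:Z\to Y$ is an isomorphism. Every $z\in V$ with $P''(w)z\in Y$ belongs to $Z$, and
\[
\|z\|_Z\le C(R)\big(\|P''(w)z\|_Y+\|z\|_V\big).
\]
\end{itemize}
\end{theorem}

\subsection{Proof Outline}
To reach $\beta<\frac12$, the energy of a homogeneous solution within distance $\rho$ of a corner must be $O(\rho^{1+\delta})$. Translating the solution across a free edge gives $O(\rho)$, together with a trace bound. A compactness argument then excludes the borderline rate. Dyadic summation gives (a). For (b), we use that the leading coefficient of $P''(w)$ is a scalar multiple of $\mathbb C$.

\subsection{Proof of Theorem \ref{th:ell}}
{\bf Step 1 - Translation:} Let $\Omega_\rho=\{x,y>0,\ x^2+y^2<\rho^2\}$. Call $z\in H^2(\Omega_1)$ a {\em corner solution} if $\int Q(\nabla^2z,\nabla^2\phi)=0$ for all $\phi\in H^2(\Omega_1)$ vanishing near the circular arc. In the clamped-free case, both $z$ and $\phi$ are required to be clamped on $x=0$. After a reflection, every corner of $\Omega$ has this form, with $y=0$ a free edge. Corner solutions are smooth up to the open edges, with the usual local estimates. Put
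\[
e(\rho)=\frac1\rho\int_{\Omega_\rho}Q(\nabla^2z).
\]
After subtracting an affine function in the free-free case, Poincar\'e's inequality gives $\|z\|_{H^2(\Omega_1)}^2\lesssim e(1)$.

Let $\chi\ge0$ be smooth, equal to $1$ on the disc of radius $\frac12$ about the origin, and supported in the disc of radius $\frac34$. For small $h>0$, the map $\Phi_h(x,y)=(x,y+h\chi(x,y))$ sends $\Omega_1$ into $\Omega_1\setminus\Sigma_h$, where $\Sigma_h=(0,\frac12)\times(0,h)$. The function $z\circ\Phi_h$ equals $z$ near the arc, and it is clamped on $x=0$ if $z$ is. Since $z$ minimizes the energy among such functions,
\[
\int_{\Omega_1}Q(\nabla^2z)\le\int_{\Omega_1}Q\big(\nabla^2(z\circ\Phi_h)\big)\le\int_{\Omega_1\setminus\Sigma_h}Q(\nabla^2z)+Ch\,e(1).
\]
Hence $\int_{\Sigma_h}Q(\nabla^2z)\le Ch\,e(1)$. We use this in two ways: with $\Omega_h\subset\Sigma_h$ and rescaling, and with Fatou's lemma as $h\to0$. The results are
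\begin{equation}\label{rellich}
e(\rho)\le C_*e(\rho')\quad(0<\rho\le\rho'\le1),\qquad\int_0^{1/2}|\nabla^2z(x,0)|^2\,dx\le C_*e(1).
\end{equation}

\noindent{\bf Step 2 - Strict Decay:} We claim that for some $\kappa\in(0,1)$, every corner solution satisfies $e(\kappa)\le\frac12e(1)$. Otherwise there are corner solutions $z_n$ with $e_n(1)=1$ and $e_n(4^{-n})>\frac12$. By \eqref{rellich}, one of the numbers $2^{-j}$ with $n<j\le2n$, call it $s_n$, satisfies
\[
\int_{s_n}^{2s_n}|\nabla^2z_n(x,0)|^2\,dx\le C_*/n.
\]
The rescaled solutions $\tilde z_n=s_n^{-3/2}z_n(s_n\,\cdot)$ have $\tilde e_n(\rho)=e_n(s_n\rho)$. Therefore
\[
\tilde e_n(\rho)\le C_*\quad(\rho\le4),\qquad\tilde e_n(1)\ge\frac1{2C_*},\qquad\int_1^2|\nabla^2\tilde z_n(x,0)|^2\,dx\to0.
\]
Modulo affine functions, a subsequence converges smoothly on compact subsets of $\overline{\Omega_3}\setminus\{0\}$ to a biharmonic function $z$. The energy of $\tilde z_n$ in $\Omega_\rho$ is at most $C_*\rho$, so none is lost at the origin. Hence $z$ is not affine.

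On $(1,2)\times\{0\}$ we have $\nabla^2z=0$, and so $z_{xxx}=z_{xxy}=z_{xyy}=0$. The free-edge condition $z_{yyy}+(2-\nu)z_{xxy}=0$ then gives $z_{yyy}=0$. Thus $z$ minus an affine function extends by zero across this segment as a biharmonic function. By analyticity $z$ is affine, a contradiction.

Iterating the claim and using \eqref{rellich}, we find $\delta\in(0,1)$ such that $e(\rho)\le C\rho^\delta e(1)$. Set $\mu=(1+\delta)/2$, and {\em fix $\beta$ with $1-\mu<\beta<\frac12$}.

\smallskip\noindent{\bf Step 3 - Part (a) with $G=0$:} Fix a corner, and let $A_{-1}$ be the part of $\Omega$ at distance more than $\rho_0$ from it. Write $z=\sum_{j\ge-1}z_j$, where $z_j$ has datum $F\mathbf 1_{A_j}$. Then $\|z_j\|_V\lesssim\|F\|_{L^2(A_j)}$, and $z_j$ is a corner solution within radius $\rho_j/2$. By Step 2,
\[
\|\nabla^2z_j\|_{L^2(A_i)}\lesssim\min\{1,(\rho_i/\rho_j)^\mu\}\,\|F\|_{L^2(A_j)}.
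\]
Since $0<1-\beta<\mu$, there is $c>0$ with
\[
\rho_i^{\beta-1}\|\nabla^2z\|_{L^2(A_i)}\lesssim\sum_j2^{-c|i-j|}\rho_j^{\beta-1}\|F\|_{L^2(A_j)}.
\]
Young's inequality for sequences and \eqref{X1} give $\|r^{\beta-1}\nabla^2z\|\lesssim\|F\|_X$.

Next we use the local $H^3$ estimate at flat clamped or free edges. (Tangential difference quotients bound all third derivatives except the purely normal one. The equation puts the gradient of that one in $H^{-1}$, so it lies in $L^2$.) Rescaled, with $\tilde A_j$ a fixed enlargement of $A_j$, the estimate reads
\[
\|\nabla^3z\|_{L^2(A_j)}\lesssim\|\nabla F\|_{L^2(\tilde A_j)}+\rho_j^{-1}\big(\|F\|_{L^2(\tilde A_j)}+\|\nabla^2z\|_{L^2(\tilde A_j)}\big),\qquad j\ge0.
\]
Lower derivatives of $z$ have been removed by Poincar\'e's inequality, as in Step 1. Multiply by $\rho_j^\beta$, square, sum, and add the estimate away from the corners. This gives $\|z\|_Z\lesssim\|F\|_X$.

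\smallskip\noindent{\bf Step 4 - The Term $G$:} Note that $\|G\|_{L^{4/3}}\lesssim\|r^\beta G\|$. Reflect $G$ oddly across $\Gamma_0$ and evenly across the other edges. The result is periodic with mean zero, so we can solve $-\Delta\Psi=G$ on a torus. The reflected weight $r^{2\beta}$ belongs to the Muckenhoupt class $A_2$, and Calder\'on--Zygmund operators are bounded on $L^2$ with such weights \cite[Ch.~V]{Stein}. Hence $\|\nabla\Psi\|_X\lesssim\|r^\beta G\|$.

Now $\partial_n\Psi=0$ on the free edges and $\nabla\phi=0$ on $\Gamma_0$, so $\int G\cdot\nabla\phi=\int\nabla\Psi:\nabla^2\phi$. Step 3 completes (a). In particular, by the Riesz representation theorem,
\begin{equation}\label{dual}
|\langle f,\phi\rangle|\le m\|\nabla\phi\|\ \text{ for all }\phi\in V\quad\Longrightarrow\quad\|f\|_Y\lesssim m.
\end{equation}

\noindent{\bf Step 5 - Part (b):} For $b\in W^{1,4}$, define $T_b$ by $a(T_bz,\phi)=\int b\,Q(\nabla^2z,\nabla^2\phi)$. By (a) and \eqref{X1}, its norms on $V$ and on $Z$ are at most $C_1\|b\|_{W^{1,4}}$. Let $\alpha=1+|\nabla w|^2$. Then $T_\alpha$ is invertible on $V$, with $\|T_\alpha^{-1}\|\le1$.

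Let $b$ be smooth and $z\in V$. The field $\Xi=\nabla^2T_\alpha z-\alpha\nabla^2z$ satisfies $\int Q(\Xi,\nabla^2(b\phi))=0$. Consequently,
\[
\big|a\big((T_bT_\alpha-T_{b\alpha})z,\phi\big)\big|=\Big|\int Q\big(\Xi,\,b\nabla^2\phi-\nabla^2(b\phi)\big)\Big|\le C(b,R)\|z\|_V\|\nabla\phi\|.
\]
By \eqref{dual}, $T_bT_\alpha-T_{b\alpha}$ maps $V$ boundedly into $Z$.

The functions $\alpha$ with $\|w\|_Z\le R$ form a precompact subset of $W^{1,4}$. We can therefore choose $b$, from a finite list depending only on $R$, so that $C_1\|b\alpha-1\|_{W^{1,4}}\le\frac12$. A Neumann series then inverts $T_{b\alpha}$ on both $V$ and $Z$. The identity
\[
z=T_{b\alpha}^{-1}\big[T_b(T_\alpha z)-(T_bT_\alpha-T_{b\alpha})z\big]
\]
shows that $T_\alpha$ is an isomorphism of $Z$, with inverse bounded by $C(R)$.

The remainder $(\cA^{-1}P''(w)-T_\alpha)z$ solves the problem in (a) with
\[
F=2(\nabla w\cdot\nabla z)\nabla^2w,\qquad G=2Q(\nabla^2w,\nabla^2z)\nabla w+Q(\nabla^2w)\nabla z.
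\]
Its $Z$ norm is at most $CR^2\|z\|_W$, so this remainder is compact on $Z$. So is $\cA^{-1}$, by \eqref{dual}. Thus $\cA^{-1}(P''(w)+\lambda)$ is Fredholm of index zero on $Z$. It is injective on $V$ by \eqref{garding}. Hence it is an isomorphism of $Z$, and any preimage in $V$ of an element of $Z$ lies in $Z$.

Finally, $\|z\|_Z\le C(R)(\|P''(w)z\|_Y+\|z\|_W)$. The stated estimate follows from
\begin{equation}\label{ehrling}
\|z\|_W\le\varepsilon\|z\|_Z+C_\varepsilon\|z\|_V,
\end{equation}
which holds because $Z\subset W$ is compact.\qed

\begin{corollary}
We have
\begin{equation}\label{Y}
\|f\|_Y\lesssim\|f\|,\qquad\|B_f^*\mathbf U\|_Y\lesssim\|f\|_V\|\mathbf U\|,\qquad\|\cS(f,g,h)\|_Y\lesssim\|f\|_Z\|g\|_Z\|h\|_Z.
\end{equation}
Moreover, if $\|w\|_V\le m$, then
\begin{equation}\label{log}
\|\cS(w,w,w)\|_Y\le C(m)\,\|w\|_V\,\|w\|_Z\log(e+\|w\|_Z).
\end{equation}
\end{corollary}
\begin{proof}
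The first two bounds follow from \eqref{dual} and \eqref{B1}, and the third from (a) and \eqref{X1}. For \eqref{log}, take $F=|\nabla w|^2\nabla^2w$ and $G=Q(\nabla^2w)\nabla w$ in (a). The middle inequality in \eqref{X1} gives
\[
\|\cS(w,w,w)\|_Y\lesssim\big(\|\nabla w\|_{L^\infty}^2+\|\nabla w\|_{L^\infty}\|w\|_V\big)\|w\|_Z.
\]
The Brezis--Wainger inequality \cite{BW} gives $\|\nabla w\|_{L^\infty}^2\lesssim\|w\|_V^2\log(e+\|w\|_W/\|w\|_V)$. It remains to note that $s\log(e+1/s)$ is bounded on $(0,m]$.
\end{proof}

\section{The Beam Without Structural Damping: $k_2=0$}\label{beam}
\subsection{Precise Statement of the Theorem}
\begin{theorem}\label{th:beam}
Consider the beam with $k_2=0$, $k_0\ge0$ and $p\in W^{1,1}(0,1;H)$. Let $(w_0,w_1)\in\mathcal D(\cA)\times V$. There are a time $T\in(0,1]$, depending only on bounds for these norms, and a unique strong solution on $[0,T]$. It satisfies $w\in L^\infty\mathcal D(\cA)$, $w_{tt}\in L^\infty H$ and \eqref{energy}. On bounded sets of data, the difference $z$ of two solutions obeys
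\begin{equation}\label{lip}
\sup_{[0,T]}\big(\|z\|_V+\|z_t\|\big)\le C\big(\|z(0)\|_V+\|z_t(0)\|\big).
\end{equation}
\end{theorem}

\subsection{Proof Outline}
By Remark \ref{rem:beam}, $B$ maps $V\times H$ to $H$. The energy estimate for \eqref{eq1} therefore closes with no damping. For uniqueness we prove a stability estimate that also covers the plate.

\subsection{Proof of Theorem \ref{th:beam}}
\subsubsection{Existence}
{\bf Step 1 - Approximants:} Let $\pi_n$ be the projection onto the first $n$ eigenfunctions of $\cA$, and project \eqref{eq} and the data. Since $M\ge I$, we obtain an ordinary differential system. By \eqref{energy}, its solution $w^n$ exists on $[0,1]$ and is bounded in $V$, uniformly in $n$. Fix $\lambda$ in \eqref{garding} accordingly.

Functions in $\mathcal D(\cA)$ satisfy $w_{xx}(L)=w_{xxx}(L)=0$. Integrating by parts, we see that $P'$ maps bounded subsets of $\mathcal D(\cA)$ to bounded subsets of $H$. Testing with $w^n_{tt}$ at $t=0$ therefore bounds $\|w^n_{tt}(0)\|$.

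\smallskip\noindent{\bf Step 2 - Higher Energy:} We omit the index $n$. Let $E_1=\frac12(M(w)w_{tt},w_{tt})+\frac12\langle(P''(w)+\lambda)w_t,w_t\rangle$, which controls $\|w_{tt}\|^2+\|w_t\|_V^2$. Testing \eqref{eq1} with $w_{tt}$ gives
\[
E_1'=\big(p_t-N[w]-k_0w_{tt}+\lambda w_t,\,w_{tt}\big)+\big(B(w_t,w_{tt}),B(w,w_{tt})\big)+3\cS(w,w_t,w_t,w_t).
\]
By \eqref{B2} and \eqref{S}, the nonlinear terms are bounded by a constant times
\[
\|w\|_V\|w_t\|_V\|w_{tt}\|^2+\|w_t\|_V^3\|w_{tt}\|+\|w\|_V\|w_t\|_V^3.
\]
Hence $y=(1+E_1)^{1/2}$ satisfies $y'\le C(\|p_t\|+y^3)$. This bounds $E_1$ on an interval $[0,T]$, uniformly in $n$.

\smallskip\noindent{\bf Step 3 - Limit Passage:} A subsequence converges to some $w$, weak-$*$ in $W^{1,\infty}V\cap W^{2,\infty}H$ and strongly in $C^1H$. Fix $t$ and set $z^n=w^n-\pi_nw$. This tends to zero in $H$ and weakly in $V$. The equation bounds $\pi_nP'(w^n)$ in $H$, and $P'(\pi_nw)\to P'(w)$ in $V'$. By \eqref{garding}, with a possibly larger $\lambda$,
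\[
\tfrac12\|z^n\|_V^2\le\langle P'(w^n)-P'(\pi_nw),z^n\rangle+\lambda\|z^n\|^2\to0.
\]
So $w^n(t)\to w(t)$ in $V$, and $B_{w^n(t)}\to B_{w(t)}$ in $\mathcal L(H)$. Also $B(w^n_t,w^n_t)\to B(w_t,w_t)$ in $H$. By dominated convergence, $w$ solves \eqref{eq}.

Finally, $P'(w)=f$ with $f\in L^\infty H$. This implies
\[
\big((1+w_x^2)w_{xx}\big)_x=w_xw_{xx}^2-D^{-1}\int_x^Lf.
\]
It bounds $w_{xx}$ successively in $W^{1,1}$, $H^1$ and $H^2$. The natural boundary conditions then reduce to $w_{xx}(L)=w_{xxx}(L)=0$, so $w\in L^\infty\mathcal D(\cA)$.

\subsubsection{Uniqueness and Continuous Dependence}
The next proposition completes the proof.

\begin{proposition}\label{prop:stab}
Let $w,\tilde w$ be strong solutions on $[0,T]$ with the same $p$ and $k_0$, and with Kelvin--Voigt coefficients $k_2,\tilde k_2$. Assume one of the following:
\begin{itemize}
\item[(i)] $k_2=0\le\tilde k_2$, and in the case of the plate $w$ is regular;
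\item[(ii)] $k_2=\tilde k_2>0$.
\end{itemize}
Then $z=\tilde w-w$ satisfies
\[
\sup_{[0,T]}\big(\|z\|_V^2+\|z_t\|^2\big)\le C\big(\|z(0)\|_V^2+\|z_t(0)\|^2+|\tilde k_2-k_2|\big).
\]
In case (i), $C$ depends only on $T$, the norms of $w$, and $\|\tilde w(0)\|_Z$. In case (ii), it also depends on $k_2$ and $\|\tilde w\|_{L^\infty Z}$.
\end{proposition}

\begin{proof}
Subtract the equations and test with $z_t$. Let $J=B(\tilde w,z_t)$, so that $\tilde\bu_t-\bu_t=J+B(z,w_t)$. The inertial terms give
\begin{gather*}
(\tilde\bu_{tt},B(\tilde w,z_t))-(\bu_{tt},B(w,z_t))=\frac12\frac d{dt}\|J\|^2+\mathcal R,\\
\mathcal R=\big(B(w_t,z_t)+B(z,w_{tt}),\,J\big)+\big(\bu_{tt},B(z,z_t)\big).
\end{gather*}

{\em Case (i).} We have $|\mathcal R|\le C(\|z_t\|^2+\|z\|_V^2+\|J\|^2)$. For the beam this follows from \eqref{B2}. For the plate, use \eqref{B2} with $w_t\in Z$, and \eqref{B1} with $w_{tt}\in V$ and $\bu_{tt}\in L^\infty$.

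The stiffness has the same structure. Since $(\tilde\theta-\theta)_t=\Theta(\tilde w,z_t)+\Theta(w_t,z)$, its nonlinear part contributes
\[
\frac12\frac d{dt}\Big[\|\tilde\theta-\theta\|^2+(\theta,\Theta(z,z))\Big]-\big(\tilde\theta-\theta,\Theta(w_t,z)\big)-\frac12\big(\theta_t,\Theta(z,z)\big).
\]
By \eqref{Theta}, or Remark \ref{rem:beam}, the last two terms are at most $C(\|\tilde\theta-\theta\|^2+\|z\|_V^2)$ in absolute value. Also $a(\tilde w_t,z_t)\ge-\frac14\|w_t\|_V^2$. Define
\[
\cE=\|z_t\|^2+\|J\|^2+\|\tilde\theta-\theta\|^2+\|z\|_V^2+(\theta,\Theta(z,z))+\lambda\|z\|^2.
\]
By \eqref{garding}, the sum of the last three terms is at least $\frac12\|z\|_V^2$. Therefore $\cE'\le C\cE+C\tilde k_2$. Since $\cE(0)\le C(\|z(0)\|_V^2+\|z_t(0)\|^2)$, Gr\"onwall's lemma gives the claim.

{\em Case (ii).} By \eqref{S}, $\|\cS(\tilde w,\tilde w,\tilde w)-\cS(w,w,w)\|_{V'}\le C\|z\|_V$. By \eqref{B1}, pairing $B(z,w_{tt})\in L^1$ with $J\in L^\infty$,
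\[
|\mathcal R|\le C(1+\|w_{tt}\|)(\|z\|_V+\|J\|)\|z_t\|_V.
\]
The damping absorbs the factors $\|z_t\|_V$. Hence $\cE=\|z_t\|^2+\|J\|^2+\|z\|_V^2$ satisfies $\cE'\le C(1+\|w_{tt}\|^2)\cE$, with an integrable coefficient.
\end{proof}

\section{The Plate Without Structural Damping: $k_2=0$}\label{plate}
\subsection{Precise Statement of the Theorem}
We call $(w_0,w_1)\in Z\times Z$ {\em compatible} if there are $w_2\in V$ and $w_3\in H$ such that \eqref{eq} and \eqref{eq1} hold at $t=0$ with $\partial_t^jw(0)=w_j$. Since $M(w_0)$ is invertible, $w_2$ and $w_3$ are determined by the data. Set
\[
\cN(t)=\|w\|_Z+\|w_t\|_Z+\|w_{tt}\|_V+\|w_{ttt}\|.
\]

\begin{theorem}\label{th:plate}
Let $k_2=0$, $k_0\ge0$ and $p\in W^{2,1}(0,1;H)$, and let $(w_0,w_1)$ be compatible. There are a time $T\in(0,1]$, depending only on bounds for $\cN(0)$ and the norm of $p$, and a solution
\[
w\in C^1([0,T];Z)\cap C^2([0,T];V)\cap C^3([0,T];H).
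\]
It is unique among strong solutions and satisfies \eqref{energy}. The estimate \eqref{lip} holds on sets of data where $\cN(0)$ is bounded.
\end{theorem}

\begin{remark}
Compatibility is necessary for this regularity, and it allows large data. One example is an impulsive start: $w_0=0$, any $w_1\in\mathcal D(\cA)$, and $p(0)\in V$. Another is a static equilibrium $w_0\in Z$ under the load $p(0)$, with $w_1=0$. Near the origin, with $p=0$, the implicit function theorem and \eqref{Y} produce compatible data for every small $(w_2,w_3)\in V\times H$.
\end{remark}

\subsection{Proof Outline}
We freeze the coefficients in \eqref{eq1} and solve for the velocity. One more time derivative gives an energy estimate for the acceleration. Theorem \ref{th:ell} then returns the velocity to $Z$, which is the regularity that keeps $M(w)$ and $P''(w)$ Lipschitz in time. Schauder's theorem gives a fixed point.

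\subsection{Proof of Theorem \ref{th:plate}}
{\bf Step 1 - Frozen Coefficients:} Let $R\ge1$ and $RT\le1$. Let $\mathcal B$ be the set of $w$ with $\partial_t^jw(0)=w_j$ for $j=0,1,2$, and
\[
\operatorname*{ess\,sup}_{[0,T]}\big(\|w_t\|_Z+\|w_{tt}\|_V+\|w_{ttt}\|\big)\le R.
\]
We write $C_0$ for constants that depend only on the bounds for the data and $p$, and not on $R$ or $T$. For $R\ge C_0$ the set $\mathcal B$ is nonempty: take $w_t=w_1+\cA^{-1/2}\sin(t\cA^{1/2})w_2$, and recall that $\mathcal D(\cA)\subset Z$. The set is convex. By the Aubin--Lions--Simon lemma \cite{Simon}, it is compact in $C^1W\cap C^2H$.

For $w\in\mathcal B$, integration in time gives
\begin{equation}\label{low}
\|w\|_Z+\|w_t\|_V+\|w_{tt}\|\le C_0.
\end{equation}
Fix $\lambda$ in \eqref{garding} accordingly, and put
\[
M=M(w),\qquad K=P''(w)+\lambda,\qquad f=p_t+\lambda w_t-k_0w_{tt}-N[w].
\]
By \eqref{B2} and \eqref{S}, $M$ and $K$ are Lipschitz in time with constant $C(R)$. Next,
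\begin{align*}
\partial_tN[w]={}&6B_{w_t}^*B(w_t,w_{tt})+B_{w_t}^*B(w,w_{ttt})\\
&+3B_w^*\big[B(w_{tt},w_{tt})+B(w_t,w_{ttt})\big]+B_{w_{tt}}^*\bu_{tt}.
\end{align*}
In all terms but the last, the outer operator is bounded from $L^2$ to $H$ by \eqref{B2}, and its argument is in $L^2$ by \eqref{B1} or \eqref{B2}. The last term is in $H$ because $w_{tt}\in V$ and $\bu_{tt}\in L^\infty$. Thus
\begin{equation}\label{Nest}
\|N[w]\|+\|\partial_tN[w]\|\lesssim\cN^3,\qquad\|f(0)\|\le C_0,\qquad\int_0^T\|f_t\|\le C_0+C(R)T.
\end{equation}
We consider the linear problem
\begin{equation}\label{frozen}
Mz_{tt}+Kz=f,\qquad z(0)=w_1,\quad z_t(0)=w_2.
\end{equation}
Compatibility says that $M(0)w_3+K(0)w_1=f(0)$.

\smallskip\noindent{\bf Step 2 - Regularized Problem:} Extend $w_t$ by constants outside $[0,T]$, mollify it in time, and integrate from $w_0$. The resulting $w^\varepsilon$ is smooth in time with values in $Z$, has $w^\varepsilon(0)=w_0$, and tends to $w$ in $CZ$. It retains the bounds
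\[
\|w^\varepsilon\|_Z+\|w^\varepsilon_t\|_V\le C_0,\qquad\|w^\varepsilon_t\|_Z+\|w^\varepsilon_{tt}\|_V\le R.
\]
Replace $w$ by $w^\varepsilon$ in $K$ only. Then $K$ is smooth in time and $K(0)$ is unchanged. Successive approximation, using Lemma \ref{lem:lin}, solves the Volterra problem
\begin{equation}\label{eta}
(M\eta_t)_t+K\eta=f_t+g,\qquad g=-K_tz,\qquad z=w_1+\int_0^t\eta,\qquad(\eta,\eta_t)|_{t=0}=(w_2,w_3),
\end{equation}
with $\eta\in CV\cap C^1H$. Integrating in time shows that $z$ solves \eqref{frozen}. Theorem \ref{th:ell}(b) then gives $z\in L^\infty Z$, with
\begin{equation}\label{zZ}
\|z\|_Z\le C_0\big(\|f\|+\|\eta_t\|+\|z\|_V\big).
\end{equation}

\noindent{\bf Step 3 - Uniform Estimate:} Let $\mathcal M=\sup_{[0,T]}(\|z\|_Z+\|\eta\|_V+\|\eta_t\|)$, which is finite. We have $g=-6\cS(w^\varepsilon,w^\varepsilon_t,z)$ and
\[
g_t=-6\big[\cS(w^\varepsilon_t,w^\varepsilon_t,z)+\cS(w^\varepsilon,w^\varepsilon_{tt},z)+\cS(w^\varepsilon,w^\varepsilon_t,\eta)\big].
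\]
Each term has at most one argument that is controlled only in $V$. By \eqref{S}, uniformly in $\varepsilon$,
\[
\|g\|_{V'}\le C_0\|z\|_W,\qquad\|g_t\|_{V'}\le C(R)\mathcal M.
\]
When $C(R)T$ is small, \eqref{linen} and \eqref{Nest} yield
\[
\sup_{[0,T]}\big(\|\eta\|_V+\|\eta_t\|\big)\le C_0\Big(1+\sup_{[0,T]}\|z\|_W\Big)+C(R)T(1+\mathcal M).
\]
Combine this with \eqref{zZ}, absorb $\|z\|_W$ using \eqref{ehrling}, and use $\|z\|_V\le C_0+T\mathcal M$. We obtain
\[
\mathcal M\le C_0+C(R)T(1+\mathcal M).
\]
Choose $R\ge2C_0+1$, and then $T$ small enough that $C(R)T\le\frac12$. Then $\mathcal M\le R$.

Letting $\varepsilon\to0$ gives a solution of \eqref{frozen} with the same bound. It is unique by Lemma \ref{lem:lin} and Gr\"onwall's lemma. Hence $\Gamma w=w_0+\int_0^tz$ defines a map from $\mathcal B$ to itself.

\smallskip\noindent{\bf Step 4 - Fixed Point:} Suppose $w^n\to w$ in $\mathcal B$, in the topology of $C^1W\cap C^2H$. By \eqref{B2}, $B_{w^n}\to B_w$ and $B_{w^n_t}\to B_{w_t}$ in operator norm, uniformly in $t$. Hence $M$, $K$ and $f$ converge uniformly in $\mathcal L(H)$, $\mathcal L(V,V')$ and $H$. Every limit point of $\partial_t\Gamma w^n$ therefore solves \eqref{frozen}. By compactness and uniqueness, $\Gamma w^n\to\Gamma w$.

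Schauder's theorem now gives a fixed point $w$. It solves \eqref{eq1}. Since \eqref{eq} holds at $t=0$, it also solves \eqref{eq}.

\smallskip\noindent{\bf Step 5 - Continuity and Uniqueness:} The function $\eta=w_{tt}$ solves \eqref{eta} with the unregularized $K$, and $g=-6\cS(w,w_t,w_t)\in W^{1,\infty}V'$. Lemma \ref{lem:lin} gives $w_{tt}\in CV\cap C^1H$. By Theorem \ref{th:ell}(b) and \eqref{Y}, $K(t):Z\to Y$ is a continuous family of isomorphisms. Therefore $w_t=K^{-1}(f-Mw_{ttt})\in CZ$. Proposition \ref{prop:stab}(i) gives the remaining assertions.\qed

\smallskip
In particular, $(w(t),w_t(t))$ is compatible at each time. For $p\in W^{2,1}_{loc}([0,\infty);H)$, the solution continues as long as $\cN$ stays bounded.

\section{Global Solutions for Small Data with Frictional Damping}\label{small}
\subsection{Precise Statement of the Theorem}
\begin{theorem}\label{th:small}
Let $k_2=0$ and $p=0$, and let the data be compatible with $\cN(0)$ sufficiently small, depending on $k_0$. If $k_0>0$, the solution is global and $\cN(t)\le Ce^{-\omega t}\cN(0)$ for some $C,\omega>0$. If $k_0=0$, it exists for a time at least $c\,\cN(0)^{-2}$.
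\end{theorem}

\subsection{Outline of Proof}
We apply the energy and equipartition multipliers to $w$, $w_t$ and $w_{tt}$. By the estimates of Section \ref{plate}, all nonlinear errors are quartic in $\cN$.

\subsection{Proof of Theorem \ref{th:small}}
Work on an interval where $\cN\le\delta$, with $\delta$ small. For $j=0,1,2$, the function $\eta_j=\partial_t^jw$ solves
\[
(M\eta_{j,t})_t+k_0\eta_{j,t}+P''(w)\eta_j=f_j+g_j,
\]
where $M=M(w)$ and
\begin{align*}
f_0&=M_tw_t-B_w^*B(w_t,w_t),&f_1&=M_tw_{tt}-N[w],&f_2&=-\partial_tN[w],\\
g_0&=2\cS(w,w,w),&g_1&=0,&g_2&=-6\cS(w,w_t,w_t).
\end{align*}
By \eqref{B2}, \eqref{S} and \eqref{Nest}, we have $\|f_j\|+\|g_j\|_{V'}+\|g_{j,t}\|_{V'}\lesssim\cN^3$. The operators $M-I$ and $P''(w)-\cA$, and their time derivatives, have norms $O(\cN^2)$.

Let $\cE=\sum_j(\|\eta_{j,t}\|^2+\|\eta_j\|_V^2)$. Solving \eqref{eq} and \eqref{eq1} for $\cA w$ and $\cA w_t$, and using \eqref{Y}, gives $\cN\lesssim\cE^{1/2}+\cN^3$. Thus $\cE$ is comparable to $\cN^2$. For small $\varepsilon\ge0$, so is
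\[
\mathcal L=\sum_{j=0}^2\Big[\tfrac12(M\eta_{j,t},\eta_{j,t})+\tfrac12\langle P''(w)\eta_j,\eta_j\rangle-\langle g_j,\eta_j\rangle+\varepsilon(M\eta_{j,t},\eta_j)\Big].
\]
By \eqref{linen} and the equations,
\[
\mathcal L'\le\sum_j\Big[-(k_0-\varepsilon)\|\eta_{j,t}\|^2-\varepsilon\|\eta_j\|_V^2-\varepsilon k_0(\eta_{j,t},\eta_j)\Big]+C\cN^4.
\]
If $k_0>0$, choose $\varepsilon>0$ and then $\delta$ small, to get $\mathcal L'\le-2\omega\mathcal L$. Since $\cN$ is continuous, it never reaches $\delta$ when $\cN(0)$ is small enough. So the solution is global and decays. If $k_0=0$, take $\varepsilon=0$. Then $\mathcal L'\le C\mathcal L^2$, which gives the stated lifespan.\qed

\begin{remark}
The same proof applies to the beam for small data in $\mathcal D(\cA)\times V$. There one uses $j=0,1$ and $\cN=\|w\|_V+\|w_t\|_V+\|w_{tt}\|$.
\end{remark}

\section{Global Solutions for Arbitrarily Large Data: $k_2>0$}\label{large}
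\subsection{Precise Statement of the Theorem}
\begin{theorem}\label{th:large}
Consider the plate with $k_2>0$, $k_0\ge0$ and $p\in L^2_{loc}([0,\infty);H)$. Let $(w_0,w_1)\in Z\times V$ be arbitrary.
\begin{itemize}
\item[(a)] There is a unique strong solution on every interval $[0,T]$. It satisfies \eqref{energy}, and \eqref{lip} holds on bounded subsets of $Z\times V$.
\item[(b)] If $p=0$, then $\|w(t)\|_Z+\|w_t(t)\|\le Ce^{-\omega t}$, with $C,\omega>0$ uniform on bounded sets of data.
\item[(c)] For data and $p$ as in Theorem \ref{th:plate}, the solution converges as $k_2\to0$ to the solution of that theorem. The error in $C([0,T];V)\cap C^1([0,T];H)$ is $O(\sqrt{k_2})$.
\end{itemize}
\end{theorem}
No compatibility at the free edges is required. For instance, every $w_0\in V\cap H^3(\Omega)$ is allowed.

\subsection{Outline of Proof}
Adding $\varepsilon\cA w_{tt}$ turns the problem into an ordinary differential equation in $Z$. We then group the momentum and the damping under one time derivative. By \eqref{Y}, all inertial terms are controlled by the energy identity, and by \eqref{log} the stiffness is only logarithmically superlinear.

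\subsection{Proof of Theorem \ref{th:large}}
{\bf Step 1 - Approximants:} For $\varepsilon\in(0,1]$, add $\varepsilon\cA w_{tt}$ to the left side of \eqref{eq}. Replace $w_1$ by spectral projections $w_1^\varepsilon$, chosen so that $w_1^\varepsilon\to w_1$ in $V$ and $\varepsilon\|w_1^\varepsilon\|_Z\le1$.

By Lax--Milgram and $H\subset Y$, the operator $\varepsilon\cA+M(w):Z\to Y$ is an isomorphism. Its inverse is bounded and Lipschitz in $w$ on bounded subsets of $Z$. The other terms are continuous polynomials from $Z\times Z$ to $Y$. The Picard theorem therefore gives a solution, which continues while $(w,w_t)$ is bounded in $Z\times Z$.

Fix $T$. In Steps 1--3, constants may depend on $T$, $k_2$ and the norms of the data and $p$, but not on $\varepsilon$. The identity \eqref{energy} holds with $\frac\varepsilon2\|w_t\|_V^2$ added to $E$. It gives
\begin{equation}\label{base}
\|w\|_V+\|w_t\|+\|\bu_t\|+\int_0^t\|w_t\|_V^2\le C.
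\end{equation}

\noindent{\bf Step 2 - The Bound in $Z$:} The momentum is $M(w)w_t=w_t+B_w^*\bu_t$. Its derivative is $w_{tt}+B_w^*\bu_{tt}+B_{w_t}^*\bu_t$. Define
\begin{equation}\label{zeta}
\zeta=\varepsilon w_t+k_2w+\cA^{-1}M(w)w_t.
\end{equation}
The equation becomes
\begin{equation}\label{zetaeq}
\zeta_t+w=\cA^{-1}\big[p-k_0w_t+B_{w_t}^*\bu_t-\cS(w,w,w)\big].
\end{equation}
By \eqref{Y},
\begin{equation}\label{mom}
\|M(w)w_t\|_Y\lesssim\|w_t\|+\|w\|_V\|\bu_t\|,\qquad\|B_{w_t}^*\bu_t\|_Y\lesssim\|w_t\|_V\|\bu_t\|.
\end{equation}
By \eqref{base}, the first quantity is bounded and the second is square integrable in time. Solving \eqref{zeta} as a linear first-order equation for $w$ gives
\[
\|w(t)\|_Z\le\|w_0\|_Z+k_2^{-1}\Big(C+\sup_{s\le t}\|\zeta(s)\|_Z\Big).
\]
Integrate \eqref{zetaeq} and apply \eqref{log}. The function $y(t)=e+\sup_{s\le t}\|w(s)\|_Z$ then satisfies
\[
y(t)\le C+C\int_0^ty\log y.
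\]
Hence $\log y(t)\le Ce^{Ct}$. This also bounds $\zeta$, and so $\varepsilon w_t$, in $Z$. The approximate solution therefore exists on all of $[0,T]$.

\smallskip\noindent{\bf Step 3 - Velocity and Acceleration:} Test with $w_{tt}$. Using Step 2, \eqref{B1}, \eqref{B2} and \eqref{S}, we get
\begin{align*}
\|w_{tt}\|^2+\frac d{dt}\Big[\frac{k_2}2\|w_t\|_V^2+\langle P'(w),w_t\rangle\Big]
&\le\langle P''(w)w_t,w_t\rangle+\big(p-k_0w_t-B_w^*B(w_t,w_t),\,w_{tt}\big)\\
&\le\tfrac12\|w_{tt}\|^2+C\big(\|p\|^2+\|w_t\|_V^2+\|w_t\|_V^4\big).
\end{align*}
Here $|\langle P'(w),w_t\rangle|\le C\|w_t\|_V$, and $\|w_t\|_V^2$ is integrable by \eqref{base}. Gr\"onwall's lemma bounds $w_t$ in $L^\infty V$ and $w_{tt}$ in $L^2H$.

\smallskip\noindent{\bf Step 4 - Limit Passage:} Denote the approximate solutions by $w^\varepsilon$. Along a subsequence, $w^\varepsilon\to w$ in $CW$, $w^\varepsilon_t\to w_t$ in $CH^1$, and $w^\varepsilon_{tt}\rightharpoonup w_{tt}$ in $L^2H$.

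By \eqref{B2}, $B_{w^\varepsilon}\to B_w$ in operator norm. By \eqref{B1}, $B(w^\varepsilon_t,w^\varepsilon_t)\to B(w_t,w_t)$ in $L^2$. By \eqref{S}, $P'(w^\varepsilon)\to P'(w)$ in $V'$. These convergences are uniform in $t$. The added term tends to zero in distributions, so $w$ is a strong solution. Proposition \ref{prop:stab}(ii) completes (a), and Proposition \ref{prop:stab}(i) gives (c).

\smallskip\noindent{\bf Step 5 - Decay of the Energy:} Let $p=0$. Constants are now independent of $T$. Put
\[
\mathcal W=(w_t,w)+2(\bu_t,\bu)+\frac{k_0}2\|w\|^2+\frac{k_2}2\|w\|_V^2.
\]
Since $E$ is nonincreasing, \eqref{B1} gives $|\mathcal W|\le CE$ and $\|w_t\|^2+\|\bu_t\|^2\le C\|w_t\|_V^2$. Take $\phi=w$ in \eqref{weak}. As $B(w,w)=2\bu$ and $\langle P'(w),w\rangle\ge2P(w)$,
\[
\mathcal W'\le\|w_t\|^2+2\|\bu_t\|^2-2P(w)\le C\|w_t\|_V^2-2E.
\]
For small $\delta>0$, the function $E+\delta\mathcal W$ is comparable to $E$, and its derivative is at most $-2\delta E$. Thus $E(t)\le Ce^{-2\omega t}$.

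\smallskip\noindent{\bf Step 6 - Decay in $Z$:} The solution satisfies \eqref{zeta} and \eqref{zetaeq} with $\varepsilon=0$. In particular, $\zeta$ is locally absolutely continuous in $Z$, and
\[
\zeta_t+k_2^{-1}\zeta=h-\cA^{-1}\cS(w,w,w),\qquad h=\cA^{-1}\big[k_2^{-1}M(w)w_t-k_0w_t+B_{w_t}^*\bu_t\big].
\]
By \eqref{mom} and Step 5, $\|h\|_Z\le Ce^{-\omega t}(1+\|w_t\|_V)$. Also $\|w_t\|_V\in L^2(0,\infty)$, by \eqref{energy}. Duhamel's formula and \eqref{log} show that $y=e+\|\zeta\|_Z$ satisfies
\[
y(t)\le C+C\int_0^te^{-\omega s}\,y\log y\,ds.
\]
So $y$ is bounded on $[0,\infty)$, and \eqref{log} improves to $\|\cS(w,w,w)\|_Y\le Ce^{-\omega t}$. A second use of Duhamel's formula gives exponential decay of $\|\zeta\|_Z$, at a possibly smaller rate. With \eqref{zeta} and \eqref{mom}, this proves (b).\qed

\section{Comments, Open Problems, and Future Work}
\begin{itemize}\setlength\itemsep{.2em}
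\item {\bf Flow-driven motion.} A piston-theoretic load adds to $k_0$ and contributes a multiple of $w_x$. This is a bounded linear map from $V$ to $H$, so the existence and uniqueness proofs of Theorems \ref{th:beam}, \ref{th:plate} and \ref{th:large}(a) apply with one more term in each estimate. We have not shown that post-flutter trajectories of the plate remain bounded as $t\to\infty$.
\item {\bf Large undamped solutions.} We do not decide between global existence and blow-up when $k_2=0$, even for the beam. Nonlinear inertia acts as a nonlocal tension, as in Kirchhoff-type equations, where a forced blow-up example has recently been constructed \cite{GG}.
\item {\bf Finite-energy data for the plate.} Our plate solutions lie above the energy space. The bounds \eqref{B2} and \eqref{S} both use the extra regularity.
\item {\bf The shear constraint.} The model that also enforces $\det\nabla^2w=0$ is not covered here. In that model $w$ is no longer a free variable, and a different method seems necessary.
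\end{itemize}

\end{document}
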